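\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn=12854\hss$#1\nn$\kern1.4\wd0\hss}\hbox to
0pt{\hss$#1\mid$\hss}\lower.9\ht0 \hbox to
0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}\nolimits}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
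\newcommand{\Tind}{T^{ind}_{\mathcal{G}}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}

\title{Forking in supersimple structures with a dense independent subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein, Carmona and Vassiliev \cite{BCV} showed that the expansion of a supersimple theory by a dense and codense independent predicate is supersimple whenever it is first order, and they described its forking and its canonical bases. We give a shorter, self-contained proof of these results. Both descriptions rest on a single lemma, proved by minimizing an ordinal over the non-forking extensions of a type and intersecting two independent copies of a minimizer. No Morley sequence is constructed.
\end{abstract}

\pagestyle{plain}
\maketitle

\section{Introduction}

Naming a suitably generic subset of a model often preserves simplicity, and one then wants to express forking in the expansion in terms of the original theory. This was done for random predicates in \cite{CP} and for lovely pairs in \cite{BPV}. Predicates for dense independent sets appeared in the o-minimal context in \cite{DMS}. Berenstein and Vassiliev \cite{BV} carried them over to geometric theories under the name of $H$-structures, and determined forking and canonical bases when the base theory has $SU$-rank one.

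In \cite{BCV}, Berenstein, Carmona and Vassiliev treated an arbitrary supersimple theory $T$, with $H$ dense in a partial type $\cG$. Their main result has three parts \cite[Theorems 5.1 and 5.3, Proposition 5.5]{BCV}. Suppose that the saturated models of the resulting theory $\Tind$ are $H$-structures, and let $HB(\vec a/B)$ be the least $F\subset H$ with $\vec a\ind_{BF}H$. First, $\Tind$ is supersimple. Second, for $C\subset D$ algebraically closed in the expansion, the new type of $\vec a$ over $D$ does not fork over $C$ exactly when $HB(\vec a/D)=HB(\vec a/C)$ and $\vec a\ind_{CH}DH$. Third, the new canonical base of $\vec a$ over an $H$-independent set $B$ is interalgebraic with the old canonical base of $\vec a\,HB(\vec a/B)$ over $B$. Recent work with these structures \cite{Ra,Sc} relies on \cite{BCV}, and we know of no other proof.

The original proof has a separate argument for each part. Supersimplicity is obtained by two rounds of amalgamation along an indiscernible sequence, which also shows that the two conditions imply non-forking. Their necessity is proved by cases, the main one requiring a Morley sequence in a special position with respect to $H$. For canonical bases, an auxiliary lemma on $H$-bases gives one inclusion, and a comparison of Morley sequences in the two languages gives the other.

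We keep the idea of the first argument, which we carry out in one round, and we dispense with the other two. The two conditions together say that the ordinal
\[
R(\vec a/B)=\omega\cdot SU(\vec a/BH)+|HB(\vec a/B)|
\]
does not drop from $C$ to $D$. Choose a non-forking extension with least $R$, and take two independent copies of its domain. Passing to their union cannot lower $R$, so the old canonical base is algebraic over each copy, and therefore over the set we started from. This is Lemma \ref{key}. The starting set may consist of new imaginaries, so the same few lines identify the canonical base as well.

Both ingredients have precedents. For nowhere trivial theories of $SU$-rank one, Berenstein, Garc\'{\i}a and Zou \cite[Section 2]{BGZ} showed that $R$ is the $SU$-rank of the expansion. There forking is already understood from \cite{BV}, whereas here $R$ is the means of understanding it. Intersecting two independent copies is a familiar way of eliminating imaginaries, see for instance \cite{Yo}. The preliminary statements on types, $H$-bases and algebraic closure are due to \cite{BV,BCV}; we prove all those that we use. From the literature we take only the general results listed in Fact \ref{facts}. One of them says that canonical bases in supersimple theories are sets of imaginaries. In \cite{BCV} this enters in the third part, and we use it for the second part too.

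Section \ref{sec:H} recalls $H$-structures and determines their types. Section \ref{sec:bases} gives an explicit formula for $H$-bases and introduces $R$. The three parts of the main result are proved in section \ref{sec:ss}, as Theorems \ref{supersimple}, \ref{forking} and \ref{cb}.

\section{$H$-structures: definition and types}\label{sec:H}

Fix a complete supersimple $\cL$-theory $T$ and a partial $1$-type $\cG(x)$ over $\emptyset$. Let $\cL_H$ be $\cL$ with an additional unary predicate $H$.

\begin{notation}
Tuples are finite. Sets and tuples may contain imaginaries of $T$, and $M^{eq}$ always refers to $T$. The symbols $\ind$, $\tp$, $\dcl$, $\acl$, $SU$ and $Cb$ are meant in the sense of $T^{eq}$. A subscript $H$ indicates the language $\cL_H$. Thus $\acl_H(A)$ is a subset of $M^{eq}$, while $\acl_H^{eq}(A)$ also contains imaginaries of the expansion. We put $H(A)=A\cap H(M)$, and we identify finite sets with tuples enumerating them.
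\end{notation}

Recall that a theory is supersimple if for all $\vec a$ and $B$ there is a finite $B_0\subset B$ over which the type of $\vec a$ over $B$ does not divide. For (1) and (2) below see \cite{Wa} or \cite{TZ}; for (3) see \cite{HKP,BPW}.

\begin{fact}\label{facts}
The following hold in any supersimple theory, with imaginaries allowed.
\begin{enumerate}
\item Forking equals dividing, and every type of a tuple is a non-forking extension of its restriction to a finite set. Independence satisfies symmetry, transitivity (in both directions), finite character and extension. It is unaffected by taking algebraic closures, and $A\ind_CB$ implies $\acl(A)\cap\acl(B)\subset\acl(C)$. The $SU$-rank is an ordinal, which is preserved by non-forking extensions and lowered by forking ones.
\item If $p(\vec x,\vec d_0)$ does not fork over $C$ and $(\vec d_i:i<\omega)$ is indiscernible over $C$, then $\bigcup_ip(\vec x,\vec d_i)$ is consistent and does not fork over $C$.
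\item The canonical base $Cb(\vec a/B)$ of $\tp(\vec a/\acl(B))$ is a subset of $\acl(B)$. For $C\subset\acl(B)$ we have $\vec a\ind_CB$ if and only if $Cb(\vec a/B)\subset\acl(C)$.
\end{enumerate}
\end{fact}

Call a tuple $\vec h$ \emph{large over $A$} if it is an independent sequence of realizations of $\cG$ and $\vec h\ind A$.

\begin{defn}[\cite{BCV}]\label{def}
A model $M$ of $T$ with a subset $H(M)$ is an \emph{$H$-structure} (associated to $\cG$) if:
\begin{enumerate}
\item $H(M)$ is an independent set of realizations of $\cG$.
\item (Density) For finite $A\subset M$, the type over $A$ of any element large over $A$ is realized in $H(M)$.
\item (Extension) For finite $A\subset M$, each type in $S_1(A)$ has a realization $a\in M$ with $a\ind_AH(M)$.
\end{enumerate}
\end{defn}

We will use density and extension simultaneously, in the following form.

\begin{lem}\label{realize}
Let $(M,H)$ be an $H$-structure and let $C\subset E\subset M^{eq}$ be finite. Suppose that, in an elementary extension of $M$, the tuple $\vec h$ is large over $C$ and $\vec a\vec h\ind_CE$. Then $\tp(\vec a\vec h/E)$ has a realization $\vec a'\vec h'$ in $M^{eq}$ with $\vec h'\subset H(M)$ and $\vec a'\ind_{C\vec h'}EH(M)$.
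\end{lem}

\begin{proof}
Choosing real representatives and passing to a non-forking extension, we may assume that $\vec a$ is real and $E\subset\dcl(E\cap M)$. Since $\vec h\ind_CE$, the tuple $\vec h$ is large over $E$. Realize the entries of $\vec h$ by density and then those of $\vec a$ by extension, one at a time, adding each to the parameters. Transitivity gives $\vec a'\ind_{E\vec h'}H(M)$. Together with $\vec a'\ind_{C\vec h'}E$, this proves the lemma.
\end{proof}

\begin{prop}\label{types}
Let $(M,H)$ and $(N,H)$ be $H$-structures. Suppose that $\vec a\subset M^{eq}$, $\vec h\subset H(M)$, $\vec a'\subset N^{eq}$ and $\vec h'\subset H(N)$ satisfy
\[
\vec a\ind_{\vec h}H(M),\qquad \vec a'\ind_{\vec h'}H(N),\qquad \tp(\vec a\vec h)=\tp(\vec a'\vec h').
\]
Then $\tp_H(\vec a\vec h)=\tp_H(\vec a'\vec h')$.
\end{prop}

\begin{proof}
We check that the maps $\vec a\vec h\mapsto\vec a'\vec h'$ of this kind form a back-and-forth system. By symmetry, one direction suffices.

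Such a map preserves $H$. Indeed, an entry of $\vec a$ lying in $H(M)\setminus\vec h$ is both algebraic over $\vec h$ and independent from $\vec h$, so it lies in $\acl(\emptyset)$. Its image is then large over itself, and belongs to $H(N)$ by density.

Given $b\in M^{eq}$, choose a finite $\vec g\subset H(M)\setminus\vec h$ with $\vec ab\ind_{\vec h\vec g}H(M)$. As $\vec g\ind\vec h$ and $\vec g\ind_{\vec h}\vec a$, the tuple $\vec g$ is large over $\vec a\vec h$. By Lemma \ref{realize} with $C=E=\vec a'\vec h'$, the image of $\tp(b\vec g/\vec a\vec h)$ has a realization $b'\vec g'$ with $\vec g'\subset H(N)$ and $b'\ind_{\vec a'\vec h'\vec g'}H(N)$. Hence $\vec a'b'\ind_{\vec h'\vec g'}H(N)$, and the extended map is in the system.
\end{proof}

Taking empty tuples, we see that all $H$-structures have the same theory $\Tind$. It is called \emph{first order} if its $|T|^+$-saturated models are $H$-structures, and this is the only hypothesis we need.

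For completeness we check, by the arguments of \cite{BCV,BPV}, that it follows from the hypotheses made in \cite{BCV}. A formula $\varphi(x,\vec c)$ is \emph{large} if some realization is large over $\vec c$, and $T$ \emph{eliminates $\exists^{large}$} if for each $\varphi$ this is a definable condition on $\vec c$. The \emph{extension property is first order} if Definition \ref{def}(3) holds in all $|T|^+$-saturated models of $\Tind$. Lastly, $Q_{\varphi,\psi}(\vec c)$ means that no $\varphi(\vec z,\vec b)$ with $\models\psi(\vec b,\vec c)$ divides over $\vec c$.

\begin{prop}
If $T$ eliminates $\exists^{large}$ and the extension property is first order, then $\Tind$ is first order. The second assumption holds if every $Q_{\varphi,\psi}$ is type-definable.
\end{prop}

\begin{proof}
The theory $\Tind$ says that the elements of $H$ realize $\cG$, that every large formula is realized in $H$, and that for distinct $h_0,\dots,h_n\in H$ each formula in $\tp(h_0/h_1\dots h_n)$ is large. Large formulas do not fork over $\emptyset$, so its $|T|^+$-saturated models satisfy (1) and (2) of Definition \ref{def}.

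To obtain (3) for $\tp(a/\vec c)$, it suffices to realize this type together with the formulas $\forall\vec z\in H\,\neg\varphi(\vec z,x,\vec c)$, where $\varphi(\vec z,a,\vec c)$ divides over $\vec c$. Dividing formulas are closed under disjunction, so by compactness we may consider a single $\varphi$ and a single $\theta(x,\vec c)\in\tp(a/\vec c)$. Let $\psi(x\vec y,\vec w)$ be $\theta(x,\vec w)\wedge\vec y=\vec w$. Then $Q_{\varphi,\psi}$ fails at $\vec c$, hence at all realizations of some $\chi\in\tp(\vec c)$. By extension, every $H$-structure satisfies
\[
\forall\vec w\,\bigl(\chi(\vec w)\to\exists x\,(\theta(x,\vec w)\wedge\forall\vec z\in H\,\neg\varphi(\vec z,x,\vec w))\bigr),
\]
so this sentence belongs to $\Tind$.
\end{proof}

\section{$H$-bases and a rank}\label{sec:bases}

From now on we assume that $\Tind$ is first order, and we work in a monster model $(M,H)$, which is therefore an $H$-structure. We write $H$ for $H(M)$. Parameter sets are small, except for subsets of $H$; independence and ranks involving those are computed in a larger model of $T$.

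\begin{defn}
A set $A$ is \emph{$H$-independent} if $A\ind_{H(A)}H$. The \emph{$H$-basis} of an arbitrary set $A$ is
\[
HB(A)=\{h\in H:\ h\nind A\cup(H\setminus\{h\})\}.
\]
For $H$-independent $B$ we put $HB(\vec a/B)=HB(\vec aB)\setminus B$.
\end{defn}

Parts (1) and (3) of the next lemma show that these are the $H$-bases of \cite{BCV}.

\begin{lem}\label{HB}
\begin{enumerate}
\item For $F\subset H$, we have $A\ind_FH$ if and only if $HB(A)\subset F$.
\item A set $A$ is $H$-independent whenever it contains $H\cap\acl_H(A)$. Every finite subset of an $H$-independent set $D$ lies in a finite $H$-independent subset of $D$.
\item Let $B$ be $H$-independent. Then $HB(\vec a/B)$ is finite and large over $B$. For $F\subset H$, we have $\vec a\ind_{BF}H$ if and only if $HB(\vec a/B)\subset F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $A\ind_FH$ and $h\in H\setminus F$, then $h\ind_{H\setminus\{h\}}A$ and $h\ind H\setminus\{h\}$, so $h\notin HB(A)$. Conversely, let $HB(A)\subset F$ and let $h_1,\dots,h_n\in H\setminus F$ be distinct. Then $h_i\ind_{Fh_1\dots h_{i-1}}A$ for each $i$, so $h_1\dots h_n\ind_FA$.

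(2) For finite $A_0$, the set $HB(A_0)$ is finite by (1) and supersimplicity. It is invariant under the automorphisms of $(M,H)$ fixing $A_0$, so it lies in $\acl_H(A_0)$. By finite character, $HB(A)\subset\acl_H(A)$ for all $A$. By (1), $A$ is $H$-independent exactly when $HB(A)\subset A$, and the first assertion follows. For the second, given a finite $A_0\subset D$, take $A_0\cup HB(A_0)$ and note that $HB(A_0)\subset HB(D)\subset D$.

(3) Since $B\ind_{H(B)F}H$, the condition $\vec a\ind_{BF}H$ is equivalent to $\vec aB\ind_{H(B)F}H$, and so by (1) to $HB(\vec a/B)\subset F$. By supersimplicity, $\vec h=HB(\vec a/B)$ is finite. It is large over $B$ because $\vec h\ind H(B)$ and $\vec h\ind_{H(B)}B$.
\end{proof}

\begin{lem}\label{acl}
If $B$ is $H$-independent, then $\acl_H(B)=\acl(B)$.
\end{lem}

\begin{proof}
By Lemma \ref{HB}(2) we may assume that $B$ is finite. Let $a\in\acl_H(B)$ and $\vec h=HB(a/B)$, and let $E$ consist of $B$ and the finitely many realizations of $\tp_H(a/B)$. Apply Lemma \ref{realize} to a non-forking extension of $\tp(a\vec h/B)$ to $E$. We obtain a realization $a'\vec h'$ with $\vec h'\subset H$, $a'\ind_BE$ and $a'B\ind_{\vec h'H(B)}H$. By Proposition \ref{types}, $a'$ realizes $\tp_H(a/B)$, so $a'\in E$. Thus $a'$, and with it $a$, belongs to $\acl(B)$.
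\end{proof}

Let $D$ be $H$-independent and $\vec h=HB(\vec a/D)$. Since $\vec h\ind D$ and $\vec a\ind_{D\vec h}H$, transitivity gives, for every $C\subset D$,
\begin{equation}\label{star}
\vec a\vec h\ind_CD\iff\vec a\ind_{C\vec h}D\iff\vec a\ind_{C\vec h}DH.
\end{equation}

\begin{defn}
For $H$-independent $B$, let $R(\vec a/B)$ be the ordinal
\[
\omega\cdot SU(\vec a/BH)+|HB(\vec a/B)|.
\]
\end{defn}

This ordinal is invariant under automorphisms of $(M,H)$. Replacing $B$ by $\acl(B)$ preserves $H$-independence and, by Lemma \ref{HB}(3), changes neither $HB(\vec a/B)$ nor $R(\vec a/B)$.

\begin{lem}\label{rank}
Let $C\subset D$ be $H$-independent sets and let $\vec h=HB(\vec a/D)$. Then $R(\vec a/D)\leq R(\vec a/C)$, and the following are equivalent:
\begin{enumerate}
\item $R(\vec a/D)=R(\vec a/C)$.
\item $HB(\vec a/D)=HB(\vec a/C)$ and $\vec a\ind_{CH}D$.
\item $\vec a\vec h\ind_CD$.
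\end{enumerate}
\end{lem}

\begin{proof}
Let $\vec g=HB(\vec a/C)$. If $\vec a\nind_{CH}D$, then the $SU$-rank drops, and so does $R$. If $\vec a\ind_{CH}D$, then $\vec a\ind_{C\vec g}DH$, whence $\vec h\subset\vec g$. This proves the inequality and the equivalence of (1) and (2). By \eqref{star}, condition (3) says that $\vec a\ind_{CH}D$ and $\vec a\ind_{C\vec h}H$. The latter means $\vec g\subset\vec h$, so (3) is equivalent to (2).
\end{proof}

\section{Supersimplicity, forking and canonical bases}\label{sec:ss}

We begin with a criterion for non-dividing. It places no closure condition on $C$, which will let us apply it directly to a canonical base.

\begin{lem}\label{nondiv}
Let $D$ be $H$-independent, $\vec h=HB(\vec a/D)$ and $C\subset D$. If $\vec a\vec h\ind_CD$, then $\tp_H(\vec a/D)$ does not divide over $C$.
\end{lem}

\begin{proof}
Shrinking $C$, we may assume that it is finite. Let $\vec d$ be a finite $H$-independent set with $C\subset\vec d\subset D$, let $(\vec d_i:i<\omega)$ be $\cL_H$-indiscernible over $C$ with $\vec d_0=\vec d$, and let $n<\omega$. By Lemma \ref{HB}(2) and compactness, it suffices to find $\vec a'$ with $\tp_H(\vec a'\vec d_i)=\tp_H(\vec a\vec d)$ for all $i\leq n$.

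Put $E=\vec d_0\dots\vec d_n$. Fact \ref{facts}(2) gives $\vec a'\vec h'\ind_CE$ with $\tp(\vec a'\vec h'\vec d_i)=\tp(\vec a\vec h\vec d)$ for all $i\leq n$. In particular $\vec h'$ is large over $C$, so by Lemma \ref{realize} we may assume that $\vec h'\subset H$ and $\vec a'\ind_{C\vec h'}EH$. By \eqref{star} we also have $\vec a\ind_{C\vec h}DH$. As each $\vec d_i$ is $H$-independent, transitivity yields
\[
\vec a'\vec d_i\ind_{\vec h'H(\vec d_i)}H\qquad\text{and}\qquad\vec a\vec d\ind_{\vec hH(\vec d)}H.
\]
The subtuples $H(\vec d_i)$ and $H(\vec d)$ occupy the same positions, so Proposition \ref{types} applies.
\end{proof}

\begin{thm}\label{supersimple}
If $T$ is supersimple and $\Tind$ is first order, then $\Tind$ is supersimple.
\end{thm}

\begin{proof}
Given $\vec a$ and $B$, let $D=\acl_H(B)$ and $\vec h=HB(\vec a/D)$. Choose a finite $C\subset D$ with $\vec a\vec h\ind_CD$, and a finite $B_0\subset B$ with $C\subset\acl_H(B_0)$. By Lemma \ref{nondiv}, $\tp_H(\vec a/D)$ does not divide over $C$. Sequences that are $\cL_H$-indiscernible over $B_0$ remain so over $\acl_H(B_0)$, hence $\tp_H(\vec a/B)$ does not divide over $B_0$.
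\end{proof}

\begin{notation}
Fact \ref{facts} now applies to $\Tind$. We denote its independence relation by $\ind^{ind}$ and its canonical bases by $Cb_H$.
\end{notation}

The next lemma is the main step in both of the remaining theorems. The set $C$ in its statement is $H$-independent by Lemma \ref{HB}(2).

\begin{lem}\label{key}
Let $K=\acl_H^{eq}(K)$ and $C=K\cap M^{eq}$. If $B\supset C$ is $H$-independent and $\vec a\ind^{ind}_KB$, then $R(\vec a/B)=R(\vec a/C)$.
\end{lem}

\begin{proof}
All such sets $B$ satisfy $R(\vec a/B)\leq R(\vec a/C)$, so it is enough to treat one for which $R(\vec a/B)$ is least. Choose $B'$ with $\tp_H(B'/K\vec a)=\tp_H(B/K\vec a)$ and $B'\ind^{ind}_{K\vec a}B$. Since $B'\ind^{ind}_K\vec a$, we get $B'\ind^{ind}_K\vec aB$, and therefore
\[
B\ind^{ind}_KB'\qquad\text{and}\qquad\vec a\ind^{ind}_KBB'.
\]
The set $D=\acl_H(BB')$ thus satisfies the hypotheses too. By minimality,
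\[
R(\vec a/D)=R(\vec a/B)=R(\vec a/B').
\]
Let $\vec h=HB(\vec a/D)$. Lemma \ref{rank} gives $\vec a\vec h\ind_BD$ and $\vec a\vec h\ind_{B'}D$, so
\[
Cb(\vec a\vec h/D)\subset\acl(B)\cap\acl(B')\subset K\cap M^{eq}=C.
\]
Hence $\vec a\vec h\ind_CD$. By Lemma \ref{rank} again, $R(\vec a/C)=R(\vec a/D)=R(\vec a/B)$.
\end{proof}

\begin{thm}\label{forking}
Let $C\subset D$ be $H$-independent sets, for instance sets that are algebraically closed in $(M,H)$. Then $\vec a\ind^{ind}_CD$ if and only if
\[
HB(\vec a/D)=HB(\vec a/C)\qquad\text{and}\qquad\vec a\ind_{CH}DH.
\]
\end{thm}

\begin{proof}
The conditions are sufficient by Lemmas \ref{rank} and \ref{nondiv}. Conversely, suppose that $\vec a\ind^{ind}_CD$ and let $K=\acl_H^{eq}(C)$. By Lemma \ref{acl}, $K\cap M^{eq}=\acl(C)$. Lemma \ref{key} with $B=\acl(D)$ gives $R(\vec a/D)=R(\vec a/C)$, and the conditions follow from Lemma \ref{rank}.
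\end{proof}

\begin{thm}\label{cb}
Let $B$ be $H$-independent and $\vec h=HB(\vec a/B)$. Then
\[
\acl_H^{eq}(Cb_H(\vec a/B))=\acl_H^{eq}(Cb(\vec a\vec h/B)).
\]
\end{thm}

\begin{proof}
We may assume that $B=\acl(B)$. Let $K$ be the left-hand side and let $e=Cb(\vec a\vec h/B)\subset B$. As $\vec a\vec h\ind_eB$, Lemma \ref{nondiv} gives $\vec a\ind^{ind}_eB$, so $K\subset\acl_H^{eq}(e)$.

For the other inclusion, note that $\vec a\ind^{ind}_KB$, and that $C=K\cap M^{eq}$ is contained in $B$ by Lemma \ref{acl}. Lemmas \ref{key} and \ref{rank} give $\vec a\vec h\ind_CB$, so $e\subset\acl(C)\subset K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPV} I. Ben-Yaacov, A. Pillay and E. Vassiliev, \emph{Lovely pairs of models}, Ann. Pure Appl. Logic 122 (2003), 235--261.

\bibitem{BCV} A. Berenstein, J. F. Carmona and E. Vassiliev, \emph{Supersimple structures with a dense independent subset}, Math. Log. Q. 63 (2017). Statement numbers refer to arXiv:1803.07215.

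\bibitem{BGZ} A. Berenstein, D. Garc\'{\i}a and T. Zou, \emph{Dimension and measure in pseudofinite $H$-structures}, J. Symb. Log., published online 2025; arXiv:2009.07331.

\bibitem{BV} A. Berenstein and E. Vassiliev, \emph{Geometric structures with a dense independent subset}, Selecta Math. (N.S.) 22 (2016), 191--225.

\bibitem{BPW} S. Buechler, A. Pillay and F. Wagner, \emph{Supersimple theories}, J. Amer. Math. Soc. 14 (2001), 109--124.

\bibitem{CP} Z. Chatzidakis and A. Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic 95 (1998), 71--92.

\bibitem{DMS} A. Dolich, C. Miller and C. Steinhorn, \emph{Expansions of o-minimal structures by dense independent sets}, Ann. Pure Appl. Logic 167 (2016), 684--706.

\bibitem{HKP} B. Hart, B. Kim and A. Pillay, \emph{Coordinatisation and canonical bases in simple theories}, J. Symb. Log. 65 (2000), 293--309.

\bibitem{Ra} N. Ramsey, \emph{Classification theory and the construction of PAC fields}, arXiv:2605.28299 (2026).

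\bibitem{Sc} B. Schilling, \emph{Transfer of generalized amalgamation in simple theories}, arXiv:2603.01871 (2026).

\bibitem{TZ} K. Tent and M. Ziegler, \emph{A Course in Model Theory}, Lecture Notes in Logic 40, Cambridge University Press, 2012.

\bibitem{Wa} F. Wagner, \emph{Simple Theories}, Mathematics and its Applications 503, Kluwer, 2000.

\bibitem{Yo} I. Yoneda, \emph{Some remarks on CM-triviality}, J. Math. Soc. Japan 61 (2009), 379--391.

\end{thebibliography}

\end{document}
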